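# What the dimension of interaction measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** The dimension of interaction of two systems is the sum of their information dimensions minus that of the pair. It is known to be at least the dimension of a part they have in common. We determine the difference. For smooth invertible maps and flows it splits into nonnegative contributions from each rate of expansion and contraction. This gives a necessary and sufficient condition for equality and a sharp upper bound. For all Lipschitz maps we add a sharp entropy term to the lower bound, and deduce that a system of completely positive entropy has zero dimension of interaction with another only if the two are independent. For Rényi dimensions of order $q>1$ we disprove the conjectured nonnegativity.

## I. Introduction

If two signals together fill fewer dimensions than they do separately, what has been counted twice? Wójcik, Nowak and Kuś [1] called this deficit the dimension of interaction, $d_{\rm int}$. Their main theorem bounds it below by the information dimension of the dynamics shared by the two systems. They left three matters unsettled:

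- whether generalized synchronization is the only obstacle to equality;
- whether $d_{\rm int}=0$ forces independence, which they stated without proof;
- whether the deficit is nonnegative for Rényi dimensions of order $q>1$, which they conjectured.

Similar deficits have since been used to detect dependence and causation [2–5]. Benkő et al. [4] note that passing from dimensions back to causal structure requires discretization or further assumptions. Baptista et al. [6] estimate the mutual information rate by dividing a finite-resolution mutual information by a Lyapunov time. Our Theorem 1 turns that idea into an inequality. The increase of dimension in a driven system has been studied in [7–9].

For a single smooth system, Ledrappier and Young [10] split entropy and dimension among the Lyapunov exponents. The resulting dimensions add up to the dimension of the measure when no exponent vanishes [11]; see [12] for a recent extension to random maps. Subtracting four such formulas expresses $d_{\rm int}$ minus the dimension of the shared part, but gives no sign to the individual terms. Einsiedler and Lindenstrauss [13] bound the entropy of a joining along a foliation from above, whereas we need a bound from below.

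We obtain that bound from a strong subadditivity property of increasing σ-algebras, which to our knowledge is new. It shows that the inequality of [1] holds separately at every rate. A second argument handles zero exponents, and hence flows.

Section II states the theorems and Section III applies them to the method of [1]. Section IV classifies the possible outcomes, Section V gives examples, and Section VI concludes. The proofs are in the appendices.

## II. Theoretical considerations

### A. Dimensions and common parts

If $p_j$ are the masses of the cells of a grid of mesh $\varepsilon$, the Rényi dimensions are
$$D_q(\mu)=\lim_{\varepsilon\to0}\frac{\log\sum_jp_j^q}{(q-1)\log\varepsilon},\qquad D_1(\mu)=\lim_{\varepsilon\to0}\frac{\sum_jp_j\log p_j}{\log\varepsilon}.$$

Let the systems $U_1,U_2$ be Lipschitz maps $F_1,F_2$ of compact subsets $M_1,M_2$ of Euclidean space. Their joint behaviour $U$ is any ergodic measure $\mu_U$ of $F_U=F_1\times F_2$, with marginals $\mu_1,\mu_2$.

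A *common part* $V$ is a third such system $(M_V,F_V)$, with Lipschitz maps $\pi_i:M_i\to M_V$ such that $\pi_iF_i=F_V\pi_i$ and $\pi_1u_1=\pi_2u_2=:x$ almost surely. The law of $x$ is $\mu_V$. A single point is always a common part. The configuration of [1] is the special case
$$x\mapsto f(x),\qquad y_i\mapsto g_i(x,y_i),\qquad u_i=(x,y_i).\tag{1}$$
Ergodic flows are included through their time-$t$ maps, which are ergodic for all but countably many $t$.

As in [1], we assume that the four information dimensions exist. With $h_1,h_2,h_U,h_V$ the Kolmogorov–Sinai entropies, put
$$d_q^{\rm int}=D_q(\mu_1)+D_q(\mu_2)-D_q(\mu_U),\qquad d_{\rm int}=d_1^{\rm int},\qquad \mathcal I=h_1+h_2-h_U.$$
Here $\mathcal I$ is the mutual information rate, and always $\mathcal I\ge h_V$. The main theorem of [1] is $d_{\rm int}\ge D_1(\mu_V)$.

### B. Lipschitz systems

For a system $(F,\mu)$ let
$$L_{m,\delta}(u)=\sup_{0<d(u,u')\le\delta}\frac{d(F^mu,F^mu')}{d(u,u')},\qquad \Lambda(F)=\inf_{m\ge1,\ \delta>0}\frac1m\int\log^+L_{m,\delta}\,d\mu.$$
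For a $C^1$ map, $\Lambda(F)$ is at most the positive part of the largest Lyapunov exponent. Let $\Lambda^+$ be the maximum of $\Lambda$ over $F_1,F_2,F_V$. Define $\Lambda^-$ in the same way from the inverses if these exist and are Lipschitz, and put $\Lambda^-=\infty$ otherwise.

**Theorem 1.** *For every common part,*
$$d_{\rm int}\ \ge\ D_1(\mu_V)+(\mathcal I-h_V)\Big(\frac1{\Lambda^+}+\frac1{\Lambda^-}\Big).\tag{2}$$
*If $\Lambda^+$ or $\Lambda^-$ vanishes, then $\mathcal I=h_V$ and the last term is read as zero.*

### C. Smooth systems

Call the systems *smooth* if $F_1,F_2,F_V$ are $C^2$ diffeomorphisms of compact manifolds. Only neighbourhoods of the supports enter the arguments, so attractors in Euclidean space are covered too.

Let $m(\lambda)$ be the multiplicity of $\lambda$ as a Lyapunov exponent. For $\lambda\ne0$, let $\gamma(\lambda)\in[0,m(\lambda)]$ be the partial dimension of [10], so that
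$$h=\sum_{\lambda>0}\lambda\gamma(\lambda)=\sum_{\lambda<0}|\lambda|\gamma(\lambda).\tag{3}$$
Define the neutral dimension as the remainder, $\gamma(0)=D_1(\mu)-\sum_{\lambda\neq0}\gamma(\lambda)$. With subscripts indicating the system, set
$$\kappa=\gamma_1+\gamma_2-\gamma_U,\qquad J^0=\kappa(0)-\gamma_V(0),\qquad J^\pm(s)=\sum_{0<\pm\lambda<s}|\lambda|\,\big(\kappa(\lambda)-\gamma_V(\lambda)\big).$$

**Theorem 2.** *For smooth systems and every ergodic $\mu_U$ the following hold.*

*(a) $\kappa(\lambda)\ge0$ for every real $\lambda$, and*
$$d_{\rm int}=\sum_\lambda\kappa(\lambda),\qquad \mathcal I=\sum_{\lambda>0}\lambda\kappa(\lambda)=\sum_{\lambda<0}|\lambda|\kappa(\lambda).$$

*(b) $J^0\ge0$, $J^\pm(s)\ge0$ for every $s>0$, and*
$$d_{\rm int}=D_1(\mu_V)+J^0+\int_0^\infty\big(J^+(s)+J^-(s)\big)\frac{ds}{s^2}.\tag{4}$$

*(c) $d_{\rm int}=D_1(\mu_V)$ if and only if $\gamma_1+\gamma_2=\gamma_U+\gamma_V$ at every real $\lambda$.*

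*(d) $J^0=0$ if one of $\mu_1,\mu_2$ has no zero exponent. For flows, $J^0=0$ also if $\mu_V$ is not an equilibrium and one of $\mu_1,\mu_2$ has a simple zero exponent.*

The identities are summations by parts. The content lies in the signs: the interaction has its own nonnegative spectrum $\kappa$, and no rate can compensate for a deficit at another.

For the configuration (1), the *conditional exponents* of response $i$ are those of $\partial g_i/\partial y_i$. Let $\chi_i^+$ be the smallest positive one and $\chi_i^-$ the smallest modulus of a negative one, with the value $\infty$ if there is none. Put $\chi^\pm=\max(\chi_1^\pm,\chi_2^\pm)$.

**Theorem 3.** *For smooth systems of the form (1), $J^\pm(s)=0$ when $s<\chi^\pm$, and*
$$d_{\rm int}\le D_1(\mu_V)+J^0+\sum_\pm\Bigg[\frac{\mathcal I-h_V}{\chi^\pm}+\sum_{\pm\lambda>\chi^\pm}\gamma_V(\lambda)\Big(\frac{|\lambda|}{\chi^\pm}-1\Big)\Bigg].\tag{5}$$
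*Suppose that $h_U$ equals the sum of the positive exponents of (1), as it does for a Sinai–Ruelle–Bowen (SRB) measure. Then $J^+\equiv0$ and $\mathcal I=h_V$, and the sum over $\pm$ can be replaced by the sum over $\lambda<-\chi^-$ alone.*

### D. Other Rényi dimensions

Rényi entropies of order $q>1$ are not subadditive for general distributions; see [14]. The conjecture of [1] concerns natural measures, but it fails for them too.

**Theorem 4.** *Given $q>1$ and $K>0$, there is a $C^\infty$ system (1) with driver $\theta\mapsto3\theta \pmod 1$ such that:*

- *Lebesgue-almost every orbit is distributed according to one mixing measure;*
- *all four dimensions of order $q$ exist, and $d_q^{\rm int}<-K$.*

*There is another such system with $d_q^{\rm int}=0$. In both, $d_{\rm int}>1$.*

## III. The method

The method of [1] estimates $D_1(\mu_1)$, $D_1(\mu_2)$ and $D_1(\mu_U)$ from delay reconstructions of two signals and of a combination of them. We take that step as given (see [15]) and describe what can be inferred from the result.

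First take $V$ to be a point. Theorem 1 then bounds the mutual information rate, whatever the coupling mechanism:
$$\mathcal I\le d_{\rm int}\big/\big(1/\Lambda^++1/\Lambda^-\big).$$
If the systems are smooth and one has no zero exponent, Theorem 2 gives the reverse bound
$$d_{\rm int}\le\mathcal I\,\big(1/\lambda_*^++1/\lambda_*^-\big),$$
where $\lambda_*^\pm$ are the slowest nonzero rates of expansion and contraction in $U$.

Next consider a hidden driver in (1), with an SRB measure and $J^0=0$. If $\Lambda_V^-$ is the fastest contraction rate of the driver, Theorem 3 gives
$$\frac{d_{\rm int}}{\max(1,\Lambda_V^-/\chi^-)}\le D_1(\mu_V)\le d_{\rm int}.\tag{6}$$
So the method returns the dimension of the driver exactly whenever all contraction rates of one response are at least $\Lambda_V^-$. Synchronization does not enter this condition.

## IV. Classification of possible interaction schemes

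The *Pinsker factor of $U_1$ over $V$* is the largest factor of $U_1$ that contains $V$ and has entropy $h_V$. Noninvertible systems are replaced here by their natural extensions. A system has *completely positive entropy* if its Pinsker factor over a point is trivial. Examples are exact maps, such as $x\mapsto4x(1-x)$ with its invariant density, and mixing hyperbolic SRB measures [16].

**Proposition 5.**

1. *If one system has completely positive entropy, then $d_{\rm int}=0$ if and only if $\mu_U=\mu_1\times\mu_2$.*
2. *If the systems are smooth and one has no zero exponent, then $d_{\rm int}=0$ if and only if they are conditionally independent given the Pinsker factor of $U_1$ over a point.*
3. *If $d_{\rm int}=D_1(\mu_2)$, then $h_U=h_1$. For smooth systems, $d_{\rm int}=D_1(\mu_2)$ if and only if $\gamma_U=\gamma_1$.*
4. *If $d_{\rm int}=D_1(\mu_V)$, the systems are conditionally independent given the Pinsker factor of $U_1$ over $V$.*

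The stronger statements in Proposition 4 of [1] are false. Two period-two orbits with locked phases have $d_{\rm int}=0$ and are dependent. Two copies of the cat map with Lebesgue measure, joined by $u_1=2u_2$, have all three dimensions equal to 2, although $u_2$ is not a function of $u_1$.

## V. Examples

### A. Cat maps

Let $V$ be the cat map, with exponent $\lambda$. Let $U_1=U_2$ be the product of $V$ with a second cat map, and join them diagonally. Then $d_{\rm int}=4$, $D_1(\mu_V)=2$ and $\mathcal I-h_V=\Lambda^\pm=\lambda$. So (2) is sharp.

### B. Solenoids

Write $E(\theta)=e^{2\pi i\theta}$ and $\delta(b)=\log2/\log(1/b)$. Take the driver $(\theta,z)\mapsto(2\theta,\,az+E(\theta))$ and the responses $w_i\mapsto b_iw_i+E(\theta)$, with $0<a,b_i<1/2$. Lemma 9 in Appendix B gives
$$D_1(\mu_V)=1+\delta(a),\qquad d_{\rm int}=1+\delta\big(\max\{a,\min(b_1,b_2)\}\big).$$
This attains the upper bound in the SRB case of Theorem 3. Both responses are in generalized synchrony with the driver. Nevertheless $d_{\rm int}=D_1(\mu_V)$ whenever $\min(b_1,b_2)\le a$.

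Now use the responses
$$(\phi_i,w_i)\mapsto\big(2\phi_i,\ bw_i+E(\theta)+\tfrac12E(\phi_i)\big),\qquad a<b<1/4.$$
Neither is synchronized, and they are independent given the exact state of the driver. Yet Lemma 9 gives $D_1(\mu_i)=2+2\delta(b)$ and $D_1(\mu_U)=3+3\delta(b)$, so $d_{\rm int}=1+\delta(b)>D_1(\mu_V)$.

Generalized synchronization is therefore neither necessary nor sufficient for strict inequality.

### C. Hénon maps

In the three-map system of [1], the driver has Jacobian of modulus $0.3$ and a response has Jacobian of modulus $B$. Suppose the system has an SRB measure, the driver has an exponent $\lambda_V>0$, and one response has a conditional exponent $\chi>0$. Their contraction rates are then $\lambda_V-\log0.3$ and $\chi-\log B$. By (6), $d_{\rm int}=D_1(\mu_V)$ as soon as $\chi+\log(0.3/B)\ge\lambda_V$.

## VI. Conclusions and outlook

The dimension of interaction counts shared information, weighted by the inverse of the rate at which the dynamics expands or contracts it. It can exceed the dimension of the driver even for conditionally independent responses, because both may retain the driver's past at a coarser scale than the driver does.

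In applications the theorems support three steps:

1. Use $q=1$. A zero value for $q=2$ does not certify independence.
2. Read $d_{\rm int}=0$ as independence when one system has completely positive entropy.
3. Compare contraction rates, as in (6), before reading $d_{\rm int}$ as the dimension of a driver.

Theorems 2 and 3 require invertibility. For noninvertible maps we have only Theorem 1 and its consequences. Estimation from finite data is not addressed.

## Appendix A: The proofs

Let $T$ be $F_U$, or its natural extension. For an observable $P$ write $P_k=P\circ T^k$ and $P_W=(P_k)_{k\in W}$. Let $[u]$ be the cell containing $u$ in a grid of mesh $e^{-r}$. Asymptotics refer to $r\to\infty$, so $H([u])=rD_1+o(r)$. Since $\pi_i$ is Lipschitz, $H([x]\mid[u_i])=O(1)$.

We use standard entropy theory [17], Fano's inequality, and
$$H(A\mid B)\le H(A\mid C)+H(C\mid B).\tag{A1}$$

### 1. Proof of Theorem 1

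Fix $a>\Lambda^+$ and, if $\Lambda^-<\infty$, also $b>\Lambda^-$. Let $W$ be the set of integers in $[-r/b,r/a]$, with $1/b=0$ when $\Lambda^-=\infty$. We first show that, in each of $U_1,U_2,V$, a finite partition $P$ with boundary of measure zero satisfies
$$H(P_W\mid[u])=o(r).\tag{A2}$$

Choose $m,\delta$ and $a'<a$ with $\int\log^+L_{m,\delta}\,d\mu<ma'$, and put $n=\lfloor r/a\rfloor$. By the ergodic theorem, with probability tending to one,
$$\sum_{k=0}^n\log^+L_{m,\delta}(F^ku)\le nma'.$$
The sum over some residue class modulo $m$ is then at most $na'$. Iterate along that class, using the global Lipschitz constant for fewer than $m$ steps at each end. For all $u'\in[u]$ and $0\le k\le n$ this gives
$$d(F^ku,F^ku')\le Ce^{na'-r}\to0.$$
In particular, the restriction to distances at most $\delta$ is respected throughout.

Hence the orbit of a fixed point of reference in the cell predicts $P_k$ with error probability tending to zero, uniformly in $k$. The same holds for negative $k\in W$. Fano's inequality gives (A2).

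Take such partitions $P,Q,R$ of $M_1,M_2,M_V$. By (A2),
$$r\big(d_{\rm int}-D_1(\mu_V)\big)=I([u_1];[u_2]\mid[x])+o(r)\ge I(P_W;Q_W\mid[x])-o(r).$$
Let $\mathcal V$ be the σ-algebra generated by the whole orbit of $x$. Then $H(P_W\mid[x])\ge|W|\,h(T,P\mid\mathcal V)$, and likewise for $Q$. By (A1) and (A2),
$$H(P_W,Q_W\mid[x])\le H(P_W,Q_W\mid R_W)+o(r)\le|W|\big(h_U-h(T,R)\big)+o(r).$$
Therefore
$$d_{\rm int}-D_1(\mu_V)\ge\Big(\frac1a+\frac1b\Big)\big[h(T,P\mid\mathcal V)+h(T,Q\mid\mathcal V)-h_U+h(T,R)\big].$$
As the diameters of the partitions shrink, the Abramov–Rokhlin formula shows that the bracket tends to
$$(h_1-h_V)+(h_2-h_V)-h_U+h_V=\mathcal I-h_V.$$
Let $a\downarrow\Lambda^+$ and $b\downarrow\Lambda^-$. ∎

### 2. Strong subadditivity of transverse entropy

In this subsection $T$ is any invertible ergodic transformation of a standard probability space, with finite entropy $h$. Call a σ-algebra $\mathcal B$ a *filtration* if $\mathcal B_k=T^{-k}\mathcal B$ increases with $k$ and
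$$h_*(\mathcal B):=H(\mathcal B_1\mid\mathcal B)<\infty.$$
Let $h(\mathcal B_\infty)$ be the entropy of the factor $\mathcal B_\infty=\bigvee_k\mathcal B_k$. Define the *transverse entropy*
$$\bar h(\mathcal B)=h(\mathcal B_\infty)-h_*(\mathcal B).$$
This abstracts the entropy differences of [10] and the projection entropy of [18].

**Lemma 6.** *The function $\bar h$ is nonnegative and increases with $\mathcal B$. For filtrations with $\mathcal C\subset\mathcal A\cap\mathcal B$,*
$$\bar h(\mathcal A\vee\mathcal B)+\bar h(\mathcal C)\le\bar h(\mathcal A)+\bar h(\mathcal B).\tag{A3}$$

*Proof.* By a *generator* we mean a countably valued observable $Z$ of finite entropy whose two-sided process generates the full σ-algebra. Call it *adapted* to $\mathcal B$ if $\mathcal B_1\subset\mathcal B\vee\sigma(Z_1)$.

Any generator can be enlarged to an adapted one. Number the atoms of $\mathcal B$ inside each atom of $\mathcal B_{-1}$ by decreasing conditional mass. The resulting index $K$ satisfies $\mathbb E\log K\le h_*(\mathcal B)$, so it has finite entropy and can be adjoined to $Z$. Take $Z$ adapted to $\mathcal A,\mathcal B,\mathcal C$, and hence to $\mathcal A\vee\mathcal B$.

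The chain rule gives two expansions:
$$H(Z_{[1,n]}\mid\mathcal B)=\sum_{k=1}^nH(Z_k\mid Z_{[1,k-1]},\mathcal B_{k-1})=nh_*(\mathcal B)+\sum_{k=1}^nH(Z_k\mid Z_{[1,k-1]},\mathcal B_n).$$
By stationarity and martingale convergence, the last sum is $n\,h(T\mid\mathcal B_\infty)+o(n)$. The Abramov–Rokhlin formula then gives
$$\lim_n\tfrac1nH(Z_{[1,n]}\mid\mathcal B)=H(Z_1\mid Z_{\le0},\mathcal B)=h-\bar h(\mathcal B).\tag{A4}$$
This proves nonnegativity and monotonicity.

For (A3) we use a conditional copy, a device from information theory [19]. Let the random variable $A$ generate $\mathcal A$. Fix $n$. Draw $A'$ from the conditional law of $A$ given $(\mathcal C,Z_{[1,n]})$, conditionally independently of everything else. Since $\mathcal C\subset\mathcal B$,
$$\begin{aligned}I(Z_{[1,n]};A'\mid\mathcal B)&\le I(Z_{[1,n]},\mathcal B;A'\mid\mathcal C)=I(Z_{[1,n]};A'\mid\mathcal C)\\&=I(Z_{[1,n]};A\mid\mathcal C)=n\big(\bar h(\mathcal A)-\bar h(\mathcal C)\big)+o(n).\end{aligned}\tag{A5}$$

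We now show that the copy predicts $Z$ as well as the original does. Let $Q$ be finitely valued and $\mathcal A$-measurable. Because $Z$ is adapted, $Q_k=\Phi_k(A,Z_{[1,k]})$ for some function $\Phi_k$. Put $Q'_k=\Phi_k(A',Z_{[1,k]})$.

Given $\eta>0$, choose $m$ and a function $\tilde Q$ of $Z_{[-m,m]}$ with $\Pr(Q\neq\tilde Q)\le\eta$. For $m<k\le n-m$, the variable $\tilde Q_k$ is a function of $Z_{[1,n]}$. The pairs $(A,Z_{[1,n]})$ and $(A',Z_{[1,n]})$ have the same law. Hence $Q_k$ and $Q'_k$ each differ from $\tilde Q_k$ with probability at most $\eta$, and $\Pr(Q_k\ne Q_k')\le2\eta$. By (A1),
$$H(Z_{k+1}\mid Z_{[1,k]},\mathcal B,A')\le H(Z_{k+1}\mid Z_{[1,k]},\mathcal B_k,Q_k)+H(Q_k\mid Q'_k).$$
Average over $k$, let $n\to\infty$, and then let $\eta\to0$ using Fano's inequality. Finally let $\sigma(Q)$ increase to $\mathcal A$. We obtain
$$\limsup_n\tfrac1nH(Z_{[1,n]}\mid\mathcal B,A')\le H(Z_1\mid Z_{\le0},\mathcal A\vee\mathcal B)=h-\bar h(\mathcal A\vee\mathcal B).$$
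The left side of (A5) is therefore at least $n\big(\bar h(\mathcal A\vee\mathcal B)-\bar h(\mathcal B)\big)-o(n)$. This proves (A3). ∎

### 3. Strong unstable partitions

Let $(F,\mu)$ be one of the four smooth systems. For $s>0$ that is not an exponent, put
$$\rho_s(u,u')=\sup_{n\ge0}e^{sn}d(F^{-n}u,F^{-n}u').$$
For almost every $u$, the set $\{u':\rho_s(u,u')<\infty\}$ is the strong unstable manifold of the exponents above $s$, and $\rho_s$ defines its topology near $u$. Note that $\rho_s(F^{-1}u,F^{-1}u')\le e^{-s}\rho_s(u,u')$.

Call a measurable partition $\xi$ *$s$-subordinate* if its σ-algebra, also written $\xi$, is a filtration, and for almost every $u$ there are $0<\varrho(u)\le R(u)<\infty$ with
$$\{\rho_s(u,\cdot)<\varrho(u)\}\subset\xi(u)\subset\{\rho_s(u,\cdot)\le R(u)\}.$$
The atoms of $\xi_n$ shrink to points in probability, so $\xi_\infty$ is the full σ-algebra of that system.

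We use the following results of Ledrappier and Young [10]. They hold for every ergodic measure of a $C^2$ diffeomorphism, and also with time reversed.

**(L1)** There is an $s$-subordinate partition with $h_*(\xi)=\sum_{\lambda>s}\lambda\gamma(\lambda)$, and (3) holds (Part II, Theorem C′ and §9). If $s$ exceeds all exponents, this is the partition into points.

**(L2)** The upper pointwise dimension is almost everywhere at most $m(0)+\sum_{\lambda\ne0}\gamma(\lambda)$ (Part II, Theorem F). Hence $\gamma(0)\le m(0)$.

**(L3)** For every small $\epsilon>0$ there is a measurable function $l\ge1$ with $l(F^{\pm1}u)\le e^\epsilon l(u)$, and there are Lyapunov coordinates $z$ centred at $u$ on the ball of radius $l(u)^{-2}$. They satisfy
$$C^{-1}d(u,u')\le|z(u')|\le l(u)\,d(u,u').$$
In these coordinates $F$ is linear up to an error $\epsilon|z|$. The linear part is block diagonal, and the block of $\lambda$ multiplies lengths by a factor in $[e^{\lambda-\epsilon},e^{\lambda+\epsilon}]$. The norm is the maximum over blocks (Part I, §2; Part II, §8).

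Write $\bar h^\pm(s)=\sum_{0<\pm\lambda<s}|\lambda|\gamma(\lambda)$.

**Lemma 7.** *Every $s$-subordinate partition has $\bar h(\xi)=\bar h^+(s)$.*

*Proof.* We adapt Lemma 3.1.2 of [10, Part I]. Let $\xi,\eta$ be $s$-subordinate. We have
$$\xi\vee\eta_{-n}\subset\xi\vee\eta\subset(\xi\vee\eta_{-n})_n.$$
Since $\bar h$ is monotone and shift invariant, and all these filtrations have the same limit,
$$h_*(\xi)\ge h_*(\xi\vee\eta)=h_*(\xi\vee\eta_{-n})\ge H(\xi_1\mid\xi\vee\eta_{-n}).$$
The atom $\eta_{-n}(u)$ contains the $\rho_s$-ball of radius $e^{sn}\varrho(F^{-n}u)$. It therefore contains $\xi(u)$ with probability tending to one, and on that event conditioning on $\eta_{-n}$ adds nothing to $\xi$. So the right side tends to $h_*(\xi)$.

By symmetry $h_*(\xi)=h_*(\xi\vee\eta)=h_*(\eta)$. Apply (L1). ∎

### 4. Itineraries and resolution

The next lemma isolates the neutral dimension of all four systems by the same conditioning.

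**Lemma 8.** *Let $Z$ be a generator of $U$. Let $\sigma>0$ be smaller than the modulus of every nonzero exponent of the four systems, and put $N=\lfloor r/\sigma\rfloor$. For each system,*
$$H\big([u]\mid Z_{[-N,N]}\big)=r\gamma(0)+o(r).$$

*Proof.* Let $[s,s']\subset[\sigma,\infty)$ contain no exponent. Put
$$k_0=\lceil r/s'\rceil,\qquad k_1=\lfloor r/s\rfloor,\qquad B=(k_0,k_1],$$
and let $S$ be either $[1,k_0]$ or $[-N,k_0]$. We claim that
$$I([u];Z_B\mid Z_S)=|B|\,\bar h^+(s)+o(r).\tag{A6}$$

The claim implies the lemma. Expand $I([u];Z_{[-N,N]})$ by the chain rule, first forward from time 1 to $N$, then backward from time 0 to $-N$. Finitely many blocks $B$ and their time reversals cover all but an arbitrarily small fraction of these times. Each remaining time contributes at most $H(Z)$. Since $|B|=r\int_s^{s'}t^{-2}dt+O(1)$,
$$I([u];Z_{[-N,N]})=r\int_0^\infty\big(\bar h^+(t)+\bar h^-(t)\big)\frac{dt}{t^2}+o(r)=r\sum_{\lambda\ne0}\gamma(\lambda)+o(r).$$
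Subtract this from $H([u])$.

To prove (A6), note that two generators satisfy $H(Z'_W\mid Z_W)=o(|W|)$ on intervals $W$. So we may enlarge $Z$ freely. Also $H(Z_B\mid Z_S)=|B|h_U+o(r)$. It remains to show that
$$H(Z_B\mid Z_S,[u])=|B|\big(h_U-\bar h^+(s)\big)+o(r).$$

*Lower bound.* Take $\xi$ to be $s'$-subordinate and $Z$ adapted to it. The atom $\xi_{k_0}(u)$ has diameter at most $2R(F^{k_0}u)e^{-r}$. Outside a set of arbitrarily small probability it meets a bounded number of cells. There are $e^{O(r)}$ cells in all, so $H([u]\mid\xi_{k_0})=o(r)$. By (A1), (A4) and Lemma 7,
$$H(Z_B\mid Z_S,[u])\ge H(Z_B\mid Z_{\le k_0},\xi_{k_0})-o(r)=|B|\big(h_U-\bar h^+(s)\big)-o(r).$$

*Upper bound.* Now take $\xi$ to be $s$-subordinate and $Z$ adapted to it. It suffices to prove, for every finitely valued $\xi$-measurable $Q$, that
$$\max_{k_0\le k\le k_1}H(Q_k\mid Z_{[1,k]},[u])\to0.\tag{A7}$$
Indeed, (A1) then bounds each term $H(Z_{k+1}\mid Z_{[1,k]},[u])$ by $H(Z_1\mid Z_{\le0},Q)+o(1)$. As $\sigma(Q)$ increases to $\xi$, this bound decreases to $h_U-\bar h^+(s)$ by (A4).

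Following Mañé [20], enlarge $Z$ once more. Fix a set $\Gamma=\{l\le l_0\}$ of positive measure and a Lipschitz constant $L\ge1$ of $F$. On $\Gamma$, let $Z$ record the return time $\tau$ and a grid cell of diameter at most $l_0^{-2}(Le^{2\epsilon})^{-\tau}$. Since $\tau$ is integrable, $H(Z)$ stays finite. If $u\in\Gamma$ and $u'$ has the same symbol, then $F^ju'$ lies in the chart at $F^ju$ for $0\le j\le\tau$.

Draw two conditionally independent points $\omega,\omega'$ of $U$ given $(Z_{[1,k]},[u])$. Let $u,u'$ be their states in the system considered. With probability tending to one, uniformly in $k$, the point $F^ju'$ has chart coordinates $z_j$ at $F^ju$ for all $0\le j\le k$. Until the first visit to $\Gamma$ at a positive time, this follows from $d(u,u')=O(e^{-r})$. Afterwards it follows from the agreement of symbols. Moreover,
$$|z_k|\le1,\qquad |z_0|\le Cl(u)e^{-r}\le Cl(u)e^{-sk}.$$

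Consider the cone in which the component with exponents above $s$ is at least as long as the other component. For small $\epsilon$, (L3) shows that this cone is forward invariant and that vectors in it grow by a factor of at least $e^s$ per step. A step that begins and ends outside the cone has growth at most $e^s$. Consequently
$$|z_{k-j}|\le e^{-sj}\max\big(|z_k|,\,e^{sk}|z_0|\big).$$
Put $(v,v')=(F^ku,F^ku')$. We have shown that, with probability tending to one,
$$d(F^{-j}v,F^{-j}v')\le C'l(u)e^{-sj}\qquad(0\le j\le k).\tag{A8}$$

Let $\nu$ be any weak limit of the laws of $(T^k\omega,T^k\omega')$ as $r\to\infty$. Both marginals are always $\mu_U$, so convergence holds on all measurable rectangles. Thus the two points have the same symbols $Z_{\le0}$, $\nu$-almost surely. The law of $l(u)$ is fixed, and (A8) with a fixed constant and finitely many $j$ is a closed condition. Hence $\rho_s(v,v')<\infty$, $\nu$-almost surely.

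By recurrence, for some $j$ we have
$$e^{-sj}\rho_s(v,v')<\varrho(F^{-j}v),$$
so the two points lie in the same atom of $\xi_{-j}$. Because $\xi\subset\xi_{-j}\vee\sigma(Z_{(-j,0]})$, they have the same value of $Q$.

This holds for every limit $\nu$, so $\Pr(Q_k(\omega)\neq Q_k(\omega'))\to0$ uniformly in $k$. By conditional independence, the entropy in (A7) is at most $H(Q_k(\omega)\mid Q_k(\omega'))$. Fano's inequality proves (A7). ∎

### 5. Proof of Theorem 2

Let $s>0$ not be an exponent of any of the systems. Choose $s$-subordinate partitions $\xi^1,\xi^2,\xi^V$ and regard them as filtrations of $U$. Since $\pi_i$ is Lipschitz, $\xi^i\vee\xi^V$ is again $s$-subordinate for $U_i$. So we may assume $\xi^V\subset\xi^1\cap\xi^2$. With the maximum metric on the product, $\xi^1\vee\xi^2$ is $s$-subordinate for $U$. Lemmas 6 and 7 give
$$J^+(s)=\bar h_1^+(s)+\bar h_2^+(s)-\bar h_U^+(s)-\bar h_V^+(s)\ge0.$$
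Left continuity extends this to every $s>0$.

For $s'>s$, choose $s'$-subordinate partitions $\eta^i$. Since $\rho_s\le\rho_{s'}$, we may replace $\eta^i$ by $\eta^i\vee\xi^i$. Two applications of (A3) give
$$\bar h(\eta^1\vee\xi^2)+\bar h(\xi^1)\le\bar h(\eta^1)+\bar h(\xi^1\vee\xi^2),$$
$$\bar h(\eta^1\vee\eta^2)+\bar h(\xi^2)\le\bar h(\eta^2)+\bar h(\eta^1\vee\xi^2).$$
Their sum says that $\sum_{0<\lambda<s}\lambda\kappa(\lambda)$ is nondecreasing in $s$. So $\kappa(\lambda)\ge0$ for $\lambda>0$. Time reversal treats $J^-$ and $\lambda<0$.

Lemma 8 gives
$$r\kappa(0)=I([u_1];[u_2]\mid Z_{[-N,N]})+o(r).$$
This information is at least $H([x]\mid Z_{[-N,N]})-O(1)$ and at most each $H([u_i]\mid Z_{[-N,N]})$. With (L2),
$$0\le\gamma_V(0)\le\kappa(0)\le\min_i\gamma_i(0)\le\min_im_i(0).\tag{A9}$$

The identities in (a) and (b) follow from (3) and $|\lambda|\int_{|\lambda|}^\infty s^{-2}ds=1$. Equality $d_{\rm int}=D_1(\mu_V)$ holds exactly when $J^0$ and the step functions $J^\pm$ vanish, which is (c). The first statement of (d) follows from (A9).

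For the second statement it remains to show $\gamma_V(0)\ge1$. Let $\varphi_t$ be the flow on $V$, and apply Lemma 8 to $V$ alone with a finite generator $Z$. Take $t$ uniform on $[0,\delta]$ and independent of $x$. Then $\tilde x=\varphi_tx$ has law $\mu_V$. Let $\tilde Z$ be its symbol process. By (A1),
$$r\gamma_V(0)+o(r)=H([\tilde x]\mid\tilde Z_{[-N,N]})\ge H([\tilde x]\mid x)-(2N+1)H(\tilde Z_0\mid Z_0).$$
Almost every $x$ is not an equilibrium, so its orbit segment spends time $O_x(e^{-r})$ in any one cell. By Fatou's lemma, $H([\tilde x]\mid x)\ge r-o(r)$. Finally $H(\tilde Z_0\mid Z_0)\to0$ as $\delta\to0$. ∎

### 6. Proof of Theorem 3

Say $\chi^+=\chi_1^+$, and let $s<\chi_1^+$ not be an exponent. Choose $s_0\in(0,s)$ below all positive exponents. Let $\eta$ be $s_0$-subordinate for $U_1$, so that $\bar h(\eta)=0$. Let $\xi^V$ be $s$-subordinate for $V$. We show that $\zeta=\eta\vee\xi^V$ is $s$-subordinate for $U_1$. Its atoms contain $\rho_s$-balls, so only the outer bound needs proof.

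The spectrum of $U_1$ consists of the driver's exponents and the conditional ones. Near a typical $u$, the projection $\pi_1$ is therefore a submersion from the unstable manifold of $u$ to that of $x$. The fibre dimension $p$ is the number of positive conditional exponents.

The preimage of the local strong unstable manifold of $x$ at rate $s$ thus has dimension $p+\sum_{\lambda>s}m_V(\lambda)$. It contains the local strong unstable manifold of $u$ at rate $s$, which has the same dimension because $s<\chi_1^+$. The two coincide near $u$. So there is $c(u)>0$ such that
$$\rho_{s_0}(u,u')<c(u)\ \text{ and }\ \rho_s(x,x')<c(u)\quad\Longrightarrow\quad\rho_s(u,u')\le1.$$

Both distances on the left are bounded on $\zeta(u)$ and shrink exponentially under $F_1^{-n}$. By recurrence, for some $n$ they are below $c(F_1^{-n}u)$ on the entire image of the atom. Iterating forward $n$ times shows that $\zeta(u)$ is $\rho_s$-bounded.

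Lemmas 6 and 7 now give
$$\bar h_1^+(s)=\bar h(\zeta)\le\bar h(\eta)+\bar h(\xi^V)=\bar h_V^+(s).$$
Monotonicity gives $\bar h_2^+(s)\le\bar h_U^+(s)$. Hence $J^+(s)\le0$, and so $J^+(s)=0$. The same argument applies to $J^-$.

For every $s$, Theorem 2(a) gives
$$J^\pm(s)\le\mathcal I-\bar h_V^\pm(s)=\mathcal I-h_V+\sum_{\pm\lambda\ge s}|\lambda|\gamma_V(\lambda).$$
Integrating against $s^{-2}ds$ over $s>\chi^\pm$ yields (5).

For the last assertion we use the Ruelle inequality and its relative version [21]: adding a response increases entropy by at most the sum of its positive conditional exponents. Equality for $U$ therefore forces equality for $U_1,U_2,V$ as well. By (3) and $\gamma\le m$, every partial dimension at a positive exponent equals its multiplicity in the corresponding subsystem of (1). Thus $\kappa(\lambda)=m_V(\lambda)=\gamma_V(\lambda)$ for $\lambda>0$. It follows that $J^+\equiv0$ and $\mathcal I=h_V$. ∎

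### 7. Proof of Proposition 5

We first recall the link between additive entropy and independence, due to Berg [22] when $V$ is a point. Let $P$ be a finite generator of $U_1$, and let $\mathcal U_i$ be the σ-algebra of the orbit of $u_i$. The Pinsker factor over $V$ is
$$\Pi=\bigcap_k\big(\sigma(P_{\le-k})\vee\mathcal V\big).$$
For all $k$ and $n>-k$,
$$I\big(P_{(-k,n]};\mathcal U_2\mid P_{\le-k},\mathcal V\big)=(n+k)\big[(h_1-h_V)-(h_U-h_2)\big]=(n+k)(\mathcal I-h_V).$$
If $\mathcal I=h_V$, let $n\to\infty$ and then $k\to\infty$. Reverse martingale convergence shows that $\mathcal U_1$ and $\mathcal U_2$ are independent given $\Pi$. Conversely, such independence makes the displayed information vanish, since $\Pi\subset\sigma(P_{\le-k})\vee\mathcal V\subset\mathcal U_1$.

Together with Theorem 1 this proves item 4. Taking $V$ to be a point proves the forward implications in items 1 and 2. The converse in item 1 is additivity of $D_1$ for product measures. The converse in item 2 follows from Theorem 2(a) and (A9).

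For item 3, note that $d_{\rm int}=D_1(\mu_2)$ means $D_1(\mu_U)=D_1(\mu_1)$. Apply Theorems 1 and 2(c) to two diagonally joined copies of $U$, with common part $U_1$. That pair has dimension of interaction $D_1(\mu_U)$, information rate $h_U$ and spectrum $\kappa=\gamma_U$. ∎

## Appendix B: Filters driven by expanding maps

We use the following standard type of computation for solenoids. Norms on $\mathbb C^p$ are maximum norms.

**Lemma 9.** *Let $G$ be a $C^2$ expanding map of $\mathbb T^d$, let $c:\mathbb T^d\to\mathbb C^p$ be smooth, and let $0<\beta<1$. Suppose*
$$|c(t)-c(t')|>\frac{2\beta\|c\|_\infty}{1-\beta}\qquad\text{whenever }t\ne t',\ Gt=Gt'.\tag{B1}$$
*Then the natural measure of $(t,w)\mapsto(Gt,\beta w+c(t))$ has*
$$D_q=d+\frac{\mathcal H_q}{\log(1/\beta)}\qquad(q\ge1).$$
*Here $\mathcal H_1$ is the entropy of $G$ for its invariant density. For $q>1$,*
$$\mathcal H_q=\lim_n\frac{\log S_n(q)}{n(1-q)},\qquad S_n(q)=\sum_{G^nt'=t}|\det DG^n(t')|^{-q}.$$
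*Adding further filters of $t$ with ratios at most $\beta$ does not change $D_q$.*

*Proof.* The map $G$ has a mixing invariant density, bounded above and away from zero. A filter forgets its initial state. Hence Lebesgue-almost every orbit is distributed according to the law of
$$\Big(t_0,\ \sum_{j\ge1}\beta^{j-1}c(t_{-j})\Big),$$
where $(t_j)$ is the stationary orbit of $G$. This measure is a factor of the natural extension of $G$, so it is mixing.

Divide $\mathbb T^d$ into cubes of side comparable to $\beta^n$. Split the measure over each cube according to the inverse branch of $G^n$. By bounded distortion, a piece has mass comparable to $\beta^{nd}|\det DG^n(t')|^{-1}$, where $t'$ is the corresponding preimage of the centre.

Each piece has diameter $O(\beta^n)$, also when the further filters are included. By (B1) and compactness, different branches over the centre are separated by a fixed multiple of $\beta^n$. So each piece meets boundedly many grid cells of that size, and each cell meets boundedly many pieces.

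It follows that $\sum_jp_j^q$ is comparable to $\beta^{nd(q-1)}S_n(q)$. Bounded distortion shows that $S_n$ depends on $t$ only up to a bounded factor, and that $S_{n+m}$ is comparable to $S_nS_m$. The limit therefore exists, with error $O(1/n)$. For $q=1$, average minus the logarithm of the masses and use $\mathcal H_1=\int\log|\det DG|$. ∎

For linear $G$, $\mathcal H_q$ is the logarithm of the degree. In general $S_n(1)$ is comparable to 1. For $q>1$ and any fixed point $t_*$ this gives
$$\log\min|\det DG|\ \le\ \mathcal H_q\ \le\ \frac q{q-1}\log|\det DG(t_*)|.\tag{B2}$$
The upper bound comes from keeping only the term $t'=t=t_*$ in $S_n(q)$.

*Proof of Theorem 4.* Fix integers $k,b\ge2$, and put $N=b^k$ and $\beta=1/(2b)$. Choose smooth functions $\psi_i:\mathbb T\to[0,1]$ with disjoint supports and $\psi_1(0)=\psi_2(1/2)=1$. For $\alpha\in[0,1]$, let the driver $\theta\mapsto3\theta$ act on the responses
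$$\phi_i\mapsto N\phi_i-\alpha\frac{N-2}{2\pi}\psi_i(\theta)\sin2\pi\phi_i,\qquad w_i\mapsto\beta w_i+c(\theta,\phi_i),$$
where
$$c(\theta,\phi)=\big(E(\theta),E(\phi),E(b\phi),\dots,E(b^{k-1}\phi)\big).$$
The derivative of the first map in $\phi_i$ lies in $[2,2N-2]$. The maps of $(\theta,\phi_i)$ and of $(\theta,\phi_1,\phi_2)$ are triangular, so they are expanding in a suitable metric.

We check (B1). If two preimages have different $\theta$, their values of $E(\theta)$ differ by $\sqrt3$. Otherwise they differ in some $\phi_i$ by a circular distance $\Delta\in[1/(2N),1/2]$. For some $0\le j<k$ we then have $b^j\Delta\in[1/(2b),1/2]$. That coordinate of $c$ differs by at least $2/b$, which exceeds $2\beta/(1-\beta)$. Lemma 9 thus applies to $U_1$, $U_2$ and $U$.

Take $\alpha=1$. The base map of $U_1$ has Jacobian 6 at its fixed point $(0,0)$, and that of $U_2$ has Jacobian 6 at its fixed point $(1/2,0)$. The supports of the $\psi_i$ are disjoint, so the Jacobian of the joint base map is everywhere at least $6N$. By (B2),
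$$d_q^{\rm int}\le1+\frac{2q}{q-1}\,\frac{\log6}{\log2b}-\frac{\log(6b^k)}{\log2b}\ \xrightarrow[b\to\infty]{}\ 1-k.$$
Choose $k>K+1$ and then $b$ large. This gives $d_q^{\rm int}<-K$. The conclusion persists under small $C^2$ perturbations of the driver, the circle responses and $c$, because (B1) and the strict inequality obtained from (B2) do.

At $\alpha=0$ the base maps are linear, and $d_q^{\rm int}=1+\log3/\log2b>0$. Each $S_n(q)$ is continuous in $\alpha$, and the error $O(1/n)$ in Lemma 9 is uniform in $\alpha$. So $d_q^{\rm int}$ is continuous in $\alpha$ and vanishes at some intermediate value.

Finally, the Jacobians of the triangular maps factorize. Hence Lemma 9 gives $d_{\rm int}=1+\log3/\log2b>1$ for every $\alpha$. ∎
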